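\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\title{Reducedness of loop spaces and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be the complement of a smooth ample divisor $D$ in a smooth projective variety of dimension at least two over $k\ls t$. In characteristic zero, we prove that the loop space of $X$ is non-empty and reduced exactly when $D$ is rationally connected. We also give a sufficient condition for reducedness in every characteristic.
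\end{abstract}
\maketitle

\section*{Introduction}

\subsection{The problem}
Let $k$ be an algebraically closed field and let $K=k\ls t$. The loop space of an affine $K$-variety $X$ is the ind-scheme $LX\colon R\mapsto X(R\ls t)$ over $k$. If $X$ is smooth, then $LX$ is formally smooth, but it may still carry nilpotents. For $X=\mathbb G_m$, the loop $1+\varepsilon t^{-1}$ over the dual numbers does not come from any reduced ring.

The case of a semisimple group $G$ has a long history. Reducedness of $LG$ was proved for split groups by Beilinson--Drinfeld \cite{BD} and Laszlo--Sorger \cite{LS} in characteristic zero, and by Faltings \cite{Fa} for split simply connected groups in any characteristic. Pappas--Rapoport \cite{PR} treated tamely ramified groups and found the condition $\operatorname{char}k\nmid\#\pi_1(G)$. After the work \cite{FHLR,Lo} on wild ramification, Ding \cite{Di} proved reducedness under this condition alone.

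Ding's argument follows the Kneser--Tits problem: $LG$ is reduced because $G$ is swept out by affine spaces defined over $K$. This suggests that reducedness is a geometric property of the underlying variety, and it raises the question of \emph{which smooth affine varieties have a reduced loop space}. Two tools are then lost. There is no translation to move one loop to another, and there is no analogue of Steinberg's theorem to provide affine lines over $K$. We know of no earlier criterion beyond groups and their homogeneous spaces.

\subsection{Main results}
We answer the question in characteristic zero for varieties that are smooth at infinity. In the next two theorems, $\bar X$ is a smooth projective $K$-variety of dimension at least two, $D\subset\bar X$ is a smooth ample divisor, and $X=\bar X\setminus D$. Nothing is assumed about their reduction modulo $t$. A \emph{very free line} is a morphism $f\colon\PP^1\to\bar X$ such that $f^{-1}(D)=\{\infty\}$ and $f^*T_{\bar X}(-\log D)$ is ample.

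\begin{Theorem}\label{main}
If $\operatorname{char}k=0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $LX$ is non-empty and reduced.
\item[(b)] $D_{\bar K}$ is rationally connected.
\item[(c)] There is a very free line over $\bar K$.
\item[(d)] $\bar X_{\bar K}$ is rationally connected and $K_{\bar X}+D$ is not pseudo-effective.
\end{enumerate}
\end{Theorem}

The new content is the equivalence with (a). The implication (b)$\Rightarrow$(c) is due to Chen--Zhu \cite{CZ}, and (c)$\Rightarrow$(d)$\Rightarrow$(b) follows from standard birational geometry.

One direction holds in every characteristic. Recall that $g\colon\PP^1\to D$ is very free if $g^*T_D$ is ample.

\begin{Theorem}\label{sufficient}
Suppose that $D_{\bar K}$ has a very free rational curve $g$ such that the integer $D\cdot g$ is invertible in $k$. Then $LX$ is reduced.
\end{Theorem}

The condition on $D\cdot g$ plays the role of the condition on $\pi_1(G)$, and it cannot be dropped (Remark~\ref{sharp}). It always holds for the affine quadric $SL_2$. For $PGL_2$, the complement of a quadric in $\PP^3$, it says $\operatorname{char}k\ne2$.

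The proofs rest on two results that need no hypothesis at infinity. The first replaces Steinberg's theorem. A smooth affine $K$-variety $X$ is \emph{separably $\A^1$-uniruled} if, over $K^{\mathrm{sep}}$, there are a smooth variety $W$ and a morphism $\A^1\times W\to X$ that is \'etale at some point.

\begin{Theorem}\label{isotropy}
Let $X$ be any separably $\A^1$-uniruled smooth affine $K$-variety. Then every point of $LX$ is a specialization of loops of arbitrarily large pole order. In particular, $X(K)$ is either empty or unbounded.
\end{Theorem}

\begin{Theorem}\label{necessary}
Suppose $\operatorname{char}k=0$. Let $X$ be any smooth affine $K$-variety of positive dimension, and let $\bar X$ be a smooth projective compactification with simple normal crossing boundary $D$. If $LX$ is non-empty and reduced, then $\bar X_{\bar K}$ is rationally connected and $K_{\bar X}+D$ is not pseudo-effective.
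\end{Theorem}

We do not obtain an equivalence for an arbitrary normal crossing boundary. In particular, Theorem~\ref{sufficient} does not contain the theorem on groups of higher rank.

\subsection{Consequences}
In characteristic zero, a smooth complete intersection in projective space is either Fano, hence rationally connected \cite[V.2]{Ko}, or has an effective canonical class. Theorem~\ref{main} therefore shows that reducedness is governed by the Tsen--Lang inequality.

\begin{Corollary}
Suppose $\operatorname{char}k=0$.
\begin{enumerate}
\item[(i)] Let $\bar X\subset\PP^n_K$ be a smooth complete intersection of degrees $d_1,\dots,d_r$ and dimension at least two, transverse to the hyperplane at infinity. The loop space of $\bar X\cap\A^n$ is non-empty and reduced if and only if $d_1+\dots+d_r<n$.
\item[(ii)] For $n\ge2$, the complement of a smooth hypersurface of degree $m$ in $\PP^n_K$ has reduced loop space if and only if $m\le n$.
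\end{enumerate}
\end{Corollary}

For example, let $n\ge3$ and $a_i\in K^\times$. The loop space of $\{\sum_{i=1}^n a_ix_i^m=1\}$ is non-empty and reduced exactly when $m<n$. Theorem~\ref{necessary} also shows that, in characteristic zero, a non-empty loop space is never reduced for a positive-dimensional variety of non-negative logarithmic Kodaira dimension.

\subsection{Contents of the paper}
Section~\ref{background} collects background. In Section~\ref{reduction} we show that reducedness of $LX$ at a point passes to all its \emph{specializations}. This replaces translation, and it reduces Theorem~\ref{sufficient} to Theorem~\ref{isotropy} and a statement about loops near $D$.

Section~\ref{infinity} proves Theorem~\ref{isotropy}. We create a pole at a nearby point $t=\epsilon$, where field extensions cost nothing, and let it move to the origin. Colliding points is the idea behind the Beilinson--Drinfeld Grassmannian; see \cite{KMW} for a use of it in a reducedness problem. Section~\ref{boundary} constructs lines near $D$. It combines Koll\'ar's combs over local fields \cite{Ko99} with deformations of boundary curves as in \cite{KM,CZ}.

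Section~\ref{converse} proves Theorem~\ref{necessary} by minimizing a variant of the weight function of Musta\c t\u a--Nicaise \cite{MN}, and then completes the proof of Theorem~\ref{main}.

\section{Background on loop spaces}\label{background}

\subsection{Notation}
Put $O=k\ps t$. For a field extension $k'/k$ we write $K'=k'\ls t$. Varieties are geometrically integral. Let $X\subset\A^n_K$ be a smooth closed subvariety of dimension $d$.

A vector has \emph{pole order at most $N$} if it lies in $t^{-N}R\ps t^n$. The loops of pole order at most $N$ form an affine scheme $L_NX$, and $LX$ is the union of these closed subschemes. Boundedness of pole orders does not depend on the embedding. We put $(LX)_\red=\bigcup_N(L_NX)_\red$. Then $LX$ is reduced if and only if it equals $(LX)_\red$, see \cite[\S1.1]{Di}. We use four elementary facts.
\begin{enumerate}
\item[(L1)] A loop over a reduced ring lies in $(LX)_\red$.
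\item[(L2)] Suppose $R$ embeds in a finite product $\prod R_i$. A loop over $R$ lies in $(LX)_\red$ if its images over all the $R_i$ do.
\item[(L3)] Loops lift along surjections with nilpotent kernel, because $X$ is smooth.
\item[(L4)] We have $LX\otimes_kk'=L(X_{K'})$. It is reduced if $LX$ is.
\end{enumerate}

\subsection{Newton's method}
The schemes $L_NX$ are not Noetherian. We control them by the following form of Elkik's lemma \cite{El}; compare \cite[\S6]{Dr}.

\begin{Lemma}\label{newton}
Let $V\subset\A^m_K$ be closed. Let $Z\subset V\times\A^n$ be smooth over $V$, defined by polynomials $F=(F_1,\dots,F_q)$. For each $N\ge0$ there is an $r$ with the following property. Let $R$ be a $k$-algebra, let $(v,x)\in V(R\ls t)\times R\ls t^n$ have pole order at most $N$, and suppose $F(v,x)\in t^rR\ps t^q$. Then there is $\hat x\in x+R\ps t^n$ with $F(v,\hat x)=0$. It can be chosen functorially in $R$, with $\hat x=x$ when $F(v,x)=0$.
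\end{Lemma}
\begin{proof}
By smoothness, the first infinitesimal neighbourhood of $Z$ retracts onto $Z$ over $V$. So there is a polynomial map $\nu(v,x)$ with
\[\nu(v,x)-x=\sum_i a_iF_i,\qquad F(v,\nu(v,x))=\sum_{i,j}b_{ij}F_iF_j.\]
On arguments of pole order at most $N$, the polynomials $a_i,b_{ij}$ have pole order at most some $h$. If $F(v,x)$ has order at least $r'>h$, then $\nu(v,x)-x$ has order at least $r'-h$, and $F(v,\nu(v,x))$ has order at least $2r'-h>r'$. Take $r=h+1$ and let $\hat x$ be the limit of the iterates of $\nu$.
\end{proof}

\begin{Corollary}\label{retract}
The scheme $L_NX$ is a retract of $Y\times\A^\infty$ for an affine $k$-scheme $Y$ of finite type. If $X(K')$ has a point of pole order exactly $N$ for some $k'$, then so does $X(K)$.
\end{Corollary}
\begin{proof}
Let $V$ be a point. The condition $F(x)\equiv0\bmod t^r$ on vectors of pole order at most $N$ involves finitely many coefficients. It therefore defines a scheme $Y\times\A^\infty$, and $x\mapsto\hat x$ is the retraction. We may include the polar coefficients among the coordinates of $Y$. The retraction preserves them, so the last assertion follows from the Nullstellensatz for $Y$.
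\end{proof}

\subsection{Charts}
\begin{Lemma}\label{chart}
Let $\gamma\in X(K)$. After an affine-linear change of coordinates over $K$, we have $\gamma=0$, the first $d$ coordinates $y$ are \'etale at $\gamma$, and their formal inverse is
\[\psi(y)=\sum_{\alpha\ne0}\psi_\alpha(t)y^\alpha,\qquad\psi_\alpha\in O^n,\quad\psi_\alpha\to0.\]
For variables $s=(s_1,\dots,s_d)$, the loop $\psi(s)$ over $k(s)$ specializes to $\gamma$ and maps to the generic point of $X$.
\end{Lemma}
\begin{proof}
Choose coordinates $x=(y,z)$ centred at $\gamma$ with $y$ \'etale there. By the implicit function theorem over $K$, the series $z(y)$ converges near $0$. Replacing $y$ by $t^{-a}y$ for large $a$ gives the first assertion. Then $\psi(s)$ is a loop over $k[s]$ with value $\gamma$ at $s=0$. Finally, the $s_i\in k(s)\ls t$ are algebraically independent over $K$.
\end{proof}

\section{Reduction of the problem}\label{reduction}

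\subsection{Test of reducedness}
\begin{Definition}
We say that $LX$ is \emph{reduced at} a point $\xi$ if every morphism $\Spec A\to LX$ with image $\xi$, where $A$ is an Artinian local $k$-algebra, factors through $(LX)_\red$.
\end{Definition}

Such an $A$ has a coefficient field containing $k$, which we may enlarge by (L2). So it suffices to consider finite local algebras over large algebraically closed fields. Artinian tests of the following kind are used in \cite[Lemma~8.6]{HLR} and \cite{Di}.

\begin{Lemma}\label{test}
If $LX$ is reduced at every point, then it is reduced.
\end{Lemma}
\begin{proof}
By Corollary~\ref{retract}, $\mathcal O(L_NX)$ embeds in a polynomial ring $\mathcal O(Y)[z_1,z_2,\dots]$. By primary decomposition, $\mathcal O(Y)$ embeds in a finite product of Artinian local rings $(A_i,\mathfrak m_i)$. Each $A_i[z]$ embeds in its localization at $\mathfrak m_i[z]$, which is again Artinian. Apply (L2) to the universal loop over $L_NX$.
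\end{proof}

\subsection{Specialization}
\begin{Proposition}\label{specialization}
If $LX$ is reduced at $\eta$, then it is reduced at every specialization $\xi$ of $\eta$.
\end{Proposition}
\begin{proof}
Take a loop with image $\xi$ over a finite local $k'$-algebra $A$, with $k'$ algebraically closed. Let $\Spec R_0$ be the reduced closure of $\eta$. Then $R=R_0\otimes_kk'$ is a domain, and the closed point of $\Spec A$ gives a map $R\to k'$. The loops over $R$ and over $A$ glue to a loop over $R\times_{k'}A$. This ring is a quotient of $R\otimes_{k'}A$ by a nilpotent ideal, so the loop lifts to $R\otimes_{k'}A$ by (L3).

The ring $R\otimes_{k'}A$ embeds in the Artinian local ring $\Frac(R)\otimes_{k'}A$, whose spectrum maps to $\eta$. By hypothesis and (L2), the lifted loop lies in $(LX)_\red$. Hence so does its restriction to $A$.
\end{proof}

\subsection{Very free lines}
In the rest of this section $X=\bar X\setminus D$ is as in Theorem~\ref{sufficient}. Put $\T=T_{\bar X}(-\log D)$. Let $M_c^\circ$ be the scheme of maps $f\colon\PP^1\to\bar X$ with $f^*D=c\cdot\infty$ as Cartier divisors. Let $J_eX$ be the scheme of maps $\Spec K[s]/s^e\to X$, where $s$ is the coordinate on $\A^1\subset\PP^1$.

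Infinitesimal liftings of $f$ that preserve $f^*D$ exist locally and form a torsor under $f^*\T$, see \cite[\S5]{KM}. Hence
\begin{equation}\label{jets}
M_c^\circ\to J_eX\ \text{ is smooth at $f$ if }\ H^1(\PP^1,f^*\T(-e))=0.
\end{equation}

\begin{Lemma}\label{uniruled}
If there is a very free line over $\bar K$, then $X$ is separably $\A^1$-uniruled.
\end{Lemma}
\begin{proof}
By \eqref{jets} with $e=2$, there is a very free line $f$ over $K^{\mathrm{sep}}$ with $f'(0)\ne0$. Evaluation at $0$ is smooth at $f$. So we can choose a smooth $W\subset M_c^\circ$ through $f$ whose tangent space maps isomorphically onto a complement of $f'(0)$. Then $\A^1\times W\to X$ is \'etale at $(0,f)$.
\end{proof}

\begin{Lemma}\label{line}
Let $f$ be a very free line defined over $K'$. Then $LX$ is reduced at the loop $\gamma=f(0)$.
\end{Lemma}
\begin{proof}
After enlarging $k$, we may assume $K'=K$ and consider a deformation of $\gamma$ over a finite local $k$-algebra $A$. By (L3) we may take $A=k[s_1,\dots,s_r]/(s_1,\dots,s_r)^e$. Restriction to finitely many lines through the origin embeds this ring in a product of copies of $k[s]/s^e$. By (L2) we may therefore take $A=k[s]/s^e$. The deformation is now a jet $j\in J_eX(K)$ at $\gamma$.

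Put $f_e(s)=f(s^e)$. All summands of $f_e^*\T$ have degree at least $e$, so \eqref{jets} applies to $f_e$. The image of $f_e$ in $J_eX$ is the constant jet at $\gamma$. By the implicit function theorem, every jet $t$-adically close to this one extends to a morphism $\A^1_K\to X$. This applies to $j(t^as)$ for large $a$, and rescaling $s$ shows that $j$ extends too. Since $K[s]\subset k[s]\ls t$, the jet $j$ comes from a loop over $k[s]$. Now apply (L1).
\end{proof}

\subsection{Reduction to infinity}
The next statement is proved in Section~\ref{boundary}.

\begin{Proposition}\label{near}
Under the hypothesis of Theorem~\ref{sufficient}, there is a very free line over $\bar K$. Moreover, there is an $N$ such that, for every algebraically closed $k'\supset k$, every point of $X(K')$ of pole order greater than $N$ lies on a very free line defined over $K'$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{sufficient}]
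By Proposition~\ref{near} and Lemma~\ref{uniruled}, Theorem~\ref{isotropy} applies to $X$. So every point $\xi$ of $LX$ is a specialization of a loop $\eta$ of pole order greater than $N$. By Proposition~\ref{near} and Lemma~\ref{line}, $LX$ is reduced at $\eta$. It is then reduced at $\xi$ by Proposition~\ref{specialization}, and Lemma~\ref{test} finishes the proof.
\end{proof}

\section{Moving loops to infinity}\label{infinity}

This section proves Theorem~\ref{isotropy}. Let $\A^1\times W\to X$ be as in the definition of $\A^1$-uniruledness.

We may enlarge $k$ and replace the given loop by a loop specializing to it. By Lemma~\ref{chart}, we may thus assume that it is a point $\gamma\in X(K)$ in the image of the \'etale locus of $\A^1\times W\to X$. Choose coordinates $y$ and a chart $\psi$ at $\gamma$ as in that lemma.

Lift $\gamma$ to a point of the \'etale locus over a finite separable extension $K_1/K$. Translating $\A^1$ and completing $W$, we obtain a formal map to $X$,
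\[\phi(u,w)\in K_1[u]\ps{w_1,\dots,w_{d-1}}^n,\qquad\phi(0,0)=\gamma=0.\]
It has degree at most some $\delta$ in $u$, and $G=y\circ\phi$ has invertible Jacobian matrix at the origin. Fix $N\ge1$ and put $b=\delta N$.

\subsection{A family of polar parts}
Let $c_1,\dots,c_b$ be $d$-tuples of variables, and put $R=k\ps{\epsilon,c_1,\dots,c_b}$. Write $t=\epsilon+\tau$, and expand
\begin{equation}\label{expansion}
\sum_\alpha\psi_\alpha(\epsilon+\tau)\,(c_1\tau^{-1}+\dots+c_b\tau^{-b})^\alpha=\sum_{m\in\mathbb Z}x_m\tau^m.
\end{equation}
The coefficient of each monomial in the variables $c$ lies in $k\ps\epsilon\ls\tau^n$. Hence each $x_m$ is a well-defined element of $R^n$, and it vanishes at $c=0$. Let $I\subset(c)$ be the ideal generated by the entries of all $x_m$ with $m<-b$.

\subsection{The general fibre}
\begin{Lemma}\label{height}
The localization of $R/I$ at the prime $(c)$ has dimension at least $N$.
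\end{Lemma}
\begin{proof}
Let $\Omega/k\ls\epsilon$ be a copy of the extension $K_1/K$. By Hensel's lemma, the homomorphism $K\to\Omega\ps\tau$ given by $t\mapsto\epsilon+\tau$ extends to $K_1$. In this way $\phi$ acquires coefficients in $\Omega\ps\tau$, and the Jacobian matrix $J$ of $G$ at the origin lies in $GL_d(\Omega\ps\tau)$.

Let $A=\Omega\ps{u_1,\dots,u_N}$, with maximal ideal $\mathfrak m$. For $(u_+,w)\in\mathfrak m\ps\tau^d$ put
\[u=u_1\tau^{-1}+\dots+u_N\tau^{-N}+u_+.\]
Then $\phi(u,w)$ is a well-defined element of $\tau^{-b}\mathfrak m\ps\tau^n$.

We can choose $(u_+,w)$ so that $G(u,w)$ has only negative powers of $\tau$. Indeed, suppose that its non-negative part $G_+$ lies in $\mathfrak m^j\ps\tau^d$ with $j\ge1$. After we subtract $J^{-1}G_+$ from $(u_+,w)$, the new non-negative part lies in $\mathfrak m^{j+1}\ps\tau^d$. This process converges.

The coefficients of $\tau^{-1},\dots,\tau^{-b}$ in $G(u,w)$ now define a local homomorphism $\Omega\ps c\to A$. Modulo any power of $\mathfrak m$, the vector $\phi(u,w)$ is a point of $X$ congruent to $\gamma$ modulo a nilpotent ideal. It is therefore equal to $\psi(G(u,w))$. Thus \eqref{expansion} specializes to $\phi(u,w)$, which has pole order at most $b$, and so $I$ maps to zero.

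Modulo $\mathfrak m^2$ we have $(u,w)=J^{-1}G(u,w)$. This expresses each $u_i$ linearly in the images of the variables $c$. Hence $\Omega\ps c/I\to A$ is surjective. The source is finite and flat over the completion of $(R/I)_{(c)}$, and the lemma follows.
\end{proof}

\subsection{The special fibre}
Since $R/(c)=k\ps\epsilon$, Lemma~\ref{height} gives $\dim R/I\ge N+1$. By Krull's theorem, $R/(I,\epsilon)$ has a quotient domain $R'$ of dimension at least $N$. Put
\[x=\sum_{m\ge-b}x_mt^m\in R'\ls t^n.\]
This vector satisfies the equations of $X$, because it does so modulo every power of the maximal ideal of $R'$. It is thus a loop over $R'$, and its value at the closed point is $\gamma$.

Its first $d$ coordinates are $c_1t^{-1}+\dots+c_bt^{-b}$. If it has pole order $N_0$ over $\Frac R'$, then $c_j=0$ in $R'$ for $j>N_0$, and so $\dim R'\le dN_0$. Hence $\gamma$ is a specialization of a loop of pole order at least $N/d$. As $N$ was arbitrary, the first assertion of Theorem~\ref{isotropy} is proved. The second follows from Corollary~\ref{retract}. \qed

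\section{Lines near the boundary}\label{boundary}

This section proves Proposition~\ref{near}. We keep the hypothesis of Theorem~\ref{sufficient}.

\subsection{Rational curves in the boundary}
The restriction of $\T$ to $D$ is the Atiyah extension of the normal bundle $\mathcal O_D(D)$:
\begin{equation}\label{atiyah}
0\to\mathcal O_D\to\T|_D\to T_D\to0.
\end{equation}
Call $f\colon\PP^1\to D$ \emph{positive} if $f^*\T$ is ample. A positive curve is very free in $D$.

\begin{Lemma}\label{positive}
The curve $g$ of Theorem~\ref{sufficient} is positive.
\end{Lemma}
\begin{proof}
The pull-back of \eqref{atiyah} has a class in $H^1(g^*\Omega_D)$, whose image in $H^1(\Omega_{\PP^1})$ is $\pm D\cdot g\ne0$. So the pull-back does not split. Suppose $g^*\T$ had a quotient line bundle $Q$ of degree at most zero. Since $g^*T_D$ is ample, the induced map $\mathcal O\to Q$ would be non-zero, hence an isomorphism. This would split the extension.
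\end{proof}

\begin{Lemma}\label{comb}
Let $F\supset K$ be algebraically closed or of the form $k'\ls t$. Let $f_0\colon\PP^1_F\to D$ be such that $f_0^*T_D$ is globally generated. Let $Q\ne0$ be a closed point of $\PP^1_F$ with separable residue field $F_1$, and let $f_1\colon\PP^1_{F_1}\to D$ be positive with $f_1(0)=f_0(Q)$. Then there is a positive curve $f$ over $F$ with $f(0)=f_0(0)$.
\end{Lemma}
\begin{proof}
Let $S\to\A^1$ be the blow-up of $\PP^1\times\A^1$ along $Q\times\{0\}$. Let $E$ be the exceptional divisor and $\Sigma$ the section $\{0\}\times\A^1$. The fibre $S_0$ is $\PP^1\cup E$, and $f_0,f_1$ glue to a map $\Phi\colon S_0\to D$. We have
\[H^1(S_0,\Phi^*T_D(-\Sigma))=0,\qquad H^1(S_0,\Phi^*\T(E-2\Sigma))=0.\]
Indeed, the first sheaf is an extension of $f_0^*T_D(-1)$ by $f_1^*T_D(-1)$. The second is an extension of $f_0^*\T(\deg Q-2)$ by $f_1^*\T(-2)$, and $f_0^*\T$ is globally generated by \eqref{atiyah}.

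By the first vanishing, the scheme of maps $S_\lambda\to D$ sending $\Sigma$ to $f_0(0)$ is smooth over $\A^1$ at $\Phi$. By the assumption on $F$, its $F$-points are Zariski dense near $\Phi$. Choose one with $\lambda\ne0$ at which the second vanishing persists. It is a map $f\colon\PP^1\to D$ with $H^1(f^*\T(-2))=0$, which means that $f$ is positive.
\end{proof}

\begin{Lemma}\label{through}
For every $k'\supset k$ and every $y\in D(K')$, there is a positive curve $f$ over $K'$ with $f(0)=y$.
\end{Lemma}
\begin{proof}
First work over an algebraic closure of $K'$. By Lemma~\ref{positive}, positive deformations of $g$ cover a dense open subset of $D$. On a smooth projective variety with a very free curve, any two points lie on a very free curve \cite[IV.3.9]{Ko}. Join $y$ to a point of that open subset and apply Lemma~\ref{comb}. This gives a positive curve through $y$.

The scheme of positive curves with $f(0)=y$ is smooth over $K'$. Hence it has a point $f_1$ over a finite separable extension $F_1$. Apply Lemma~\ref{comb} again, with $F=K'$, with $f_0$ the constant map to $y$, and with $Q$ given by a non-zero primitive element of $F_1$.
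\end{proof}

\subsection{Leaving the boundary}
\begin{Lemma}\label{leave}
There is a smooth morphism of $K$-schemes $M\to\bar X$ with the following properties, for every $k'\supset k$.
\begin{enumerate}
\item[(i)] Every point of $D(K')$ lifts to $M(K')$.
\item[(ii)] A field-valued point of $M$ over a point $x$ of $X$ is a very free line $f$ with $f(0)=x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $c>0$, consider the scheme of maps $f\colon\PP^1\to\bar X$ with $D\cdot f=c$. Let $M_c$ be the closed subscheme where the pull-back of the equation of $D$ vanishes on the divisor $c\cdot\infty$. A point of $M_c$ either maps into $D$ or has $f^{-1}(D)=\{\infty\}$. Let $M\subset\coprod_cM_c$ be the open subscheme where $f^*\T$ is ample and the evaluation $f\mapsto f(0)$ is smooth. Then (ii) holds.

By Lemma~\ref{through}, it remains to see that evaluation is smooth at a positive curve $f\colon\PP^1\to D$. We have an exact sequence
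\[0\to f^*T_D\to f^*T_{\bar X}\to\mathcal O(c)\to0,\]
where $f^*T_D$ is ample, and $c>0$ because $D$ is ample. So the scheme of all maps is smooth at $f$. The derivative of the equations of $M_c$ is the surjection
\[H^0(f^*T_{\bar X})\to H^0(\mathcal O(c))\to H^0(\mathcal O(c)|_{c\cdot\infty}).\]
Hence $M_c$ is smooth at $f$. Its tangent space contains $H^0(f^*T_D)$, which surjects onto $T_{f(0)}D$. It also contains a lift of the non-zero section of $\mathcal O(c)$ with divisor $c\cdot\infty$, and this lift is transverse to $D$ at $0$. So evaluation is smooth at $f$.
\end{proof}

\subsection{Proof of Proposition~\ref{near}}
The scheme $M$ contains $g$, so its image is a non-empty open subset of $\bar X$. This image meets $X$, which gives a very free line over $\bar K$.

Embed $\bar X$ in $\PP^n$ so that $X=\bar X\cap\{x_0\ne0\}$. Suppose the second assertion fails. Then there are algebraically closed fields $k_\nu$ and points $y_\nu\in X(k_\nu\ls t)$, for $\nu\ge1$, that do not lift to $M(k_\nu\ls t)$ and whose pole orders tend to infinity. After passing to a subsequence, the $y_\nu$ have integral coordinates in one standard affine chart $V$ of $\bar X$, and $\ord_tx_0(y_\nu)\to\infty$.

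Let $k^*$ be a non-principal ultraproduct of the fields $k_\nu$. Taking ultraproducts coefficient by coefficient gives a point $y^*\in V(k^*\ls t)$ with $x_0(y^*)=0$. By Lemma~\ref{leave}(i), it lifts to a point $(y^*,z^*)$ of some affine open subscheme $M'\subset M$ over $V$. Embed $M'$ in $V\times\A^{n'}$, with equations $F$.

Represent the coefficients of $z^*$ by sequences. This gives vectors $z_\nu\in k_\nu\ls t^{n'}$ with uniformly bounded pole order. Let $r$ be the integer that Lemma~\ref{newton} attaches to this bound. The congruence $F(y_\nu,z_\nu)\equiv0\bmod t^r$ consists of finitely many polynomial identities in finitely many coefficients. It holds in the ultraproduct, so it holds for some $\nu$. By Lemma~\ref{newton}, that $y_\nu$ lifts to $M'$, a contradiction. \qed

\section{Non-reducedness}\label{converse}

\subsection{Test by discs}
Let $X$ be a smooth affine $K$-variety and $\gamma\in X(K)$. A \emph{formal function} $\Xi$ at $\gamma$ assigns an element of $A$, functorially, to each deformation of $\gamma$ over a finite local $k$-algebra $A$. A \emph{disc} through $\gamma$ is a loop over $k\ps s$ with value $\gamma$ at $s=0$. On a disc, $\Xi$ takes a value in $k\ps s$.

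\begin{Lemma}\label{discs}
Suppose $LX$ is reduced. If $\Xi$ vanishes on all discs through $\gamma$, then it vanishes on all deformations of $\gamma$ over $k[\varepsilon]/\varepsilon^2$.
\end{Lemma}
\begin{proof}
Such a deformation factors through some $(L_NX)_\red$. By Corollary~\ref{retract}, it factors through a morphism $Y_\red\times\A^\infty\to LX$. A tangent vector of $\A^\infty$ lies on a line, so it even factors through a morphism $Z=Y_\red\times\A^1\to LX$. The function $\Xi$ defines an element of a completed local ring of $Z$, and every local $k$-homomorphism to $k\ps s$ kills this element. Since $Z$ is reduced and of finite type, the completed ring is reduced, and the element is zero.
\end{proof}

\begin{Remark}\label{sharp}
Let $X\subset\PP^n_K$ be the complement of a smooth hypersurface $F=0$ whose degree is divisible by $p=\operatorname{char}k$. Then $LX$ is not reduced. To see this, write a deformation of a loop in homogeneous coordinates $x$, and factor
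\[F(x)=t^mu\cdot(1+a_1t^{-1}+a_2t^{-2}+\cdots),\qquad u\in A\ps t^\times,\quad a_i\text{ nilpotent}.\]
The coefficient $a_1$ is additive under products, so it does not depend on the scaling of $x$. It vanishes on discs, because $k\ps s\ls t$ is a principal ideal domain with unit group $t^{\mathbb Z}k\ps{s,t}^\times$. It is non-zero on a tangent vector $v$ with $dF(v)=t^{-1}F(x)$. Now apply Lemma~\ref{discs}.
\end{Remark}

From now on $\operatorname{char}k=0$. The next two subsections prove the following statement.

\begin{Proposition}\label{obstruction}
Let $Y$ be a smooth projective $K$-variety of dimension $e>0$. Let $\Delta$ be a reduced simple normal crossing divisor on $Y$ with $K_Y+\Delta$ pseudo-effective. Let $\rho\colon X\dashrightarrow Y$ be dominant, and suppose that either $\Delta=0$ or $\rho$ is a morphism to $Y\setminus\Delta$. If $X(K)\ne\emptyset$, then $LX$ is not reduced.
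\end{Proposition}

\subsection{The weight of a loop}
Let $\eta=\psi(s)$ be the loop of Lemma~\ref{chart} at some point of $X(K)$. It induces a valuation on $K(X)$ extending the Gauss valuation of $K(y)$. This valuation is divisorial, and hence so is its restriction to $K(Y)$. By resolution of singularities, there is a regular projective model $\mathcal Y$ of $Y$ over $O$ on which the latter valuation belongs to a component of the special fibre.

Extend $K_Y+\Delta$ to a line bundle $\mathcal L$ on $\mathcal Y$, and let $\mathcal H$ be ample on $\mathcal Y$. By pseudo-effectivity, for each $m\ge1$ there are an integer $r_m\ge1$ and a section
\[\sigma_m\in H^0\bigl(\mathcal Y,(\mathcal L^m\otimes\mathcal H)^{r_m}\bigr)\]
that is not divisible by $t$.

A point $y\in Y(K')$ extends to $\mathcal Y(k'\ps t)$. This defines an order function $\ord_y$ on the fibre at $y$ of any line bundle on $\mathcal Y$. A $k$-derivation $\delta$ of $k'$ acts on $K'$ coefficientwise. This action is $K$-linear, so it gives a tangent vector $\delta y\in y^*T_Y$.

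\begin{Definition}
A \emph{framed loop} consists of a field $k'\supset k$, a point $\gamma\in X(K')$ at which $\rho$ is defined, and $k$-derivations $\delta_1,\dots,\delta_e$ of $k'$. With $y=\rho(\gamma)$, its \emph{weight} is
\[w=\ord_y(\delta_1y\wedge\dots\wedge\delta_ey)+\liminf_{m\to\infty}\frac{\ord_y\sigma_m}{mr_m}\ \in\ \mathbb R\cup\{\infty\},\]
where the first order is taken in $\mathcal L^{-1}$.
\end{Definition}

\begin{Lemma}\label{weights}
The weights of framed loops are bounded below, and some weight is finite.
\end{Lemma}
\begin{proof}
The second term of $w$ is non-negative. Cover $\mathcal Y$ by finitely many affine opens $\mathcal U$ on which $\mathcal L$ has a generator $\omega$ and the closures of the components of $\Delta$ have equations $z_j$. For some integer $C$, the form $t^C\omega$ is an $\mathcal O(\mathcal U)$-linear combination of wedge products of forms $dz_j/z_j$ and $d\varphi$ with $\varphi\in\mathcal O(\mathcal U)$. A derivation $\delta$ preserves $k'\ps t$, and $\delta z/z\in k'\ps t$ for every $z\in K'^\times$. So the first term of $w$ is at least $-C$.

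Now consider $\eta$. The derivatives $\partial\eta/\partial s_i$ form a basis of the tangent space of $X$, and $\rho$ is generically smooth. So some $e$ of the $\partial/\partial s_i$ make the first term finite. The second term is finite by an Izumi estimate, whose proof we recall from \cite{BFJ}. Write the special fibre as $\sum b_iE_i$, and put $a_i=\ord_{E_i}(\sigma_m)/b_i\ge0$. Then $\min_ia_i<1$. The divisor $\operatorname{div}\sigma_m-\sum_ja_jb_jE_j$ is effective and horizontal. Intersecting it with $b_iE_i\cdot\mathcal H^{e-1}$ gives
\[\sum_{j\ne i}(a_j-a_i)\,b_ib_j\,(E_i\cdot E_j\cdot\mathcal H^{e-1})\le C'mr_m,\]
with $C'$ independent of $m$. The intersection numbers here are non-negative, and positive when $E_j$ meets $E_i$. So if $a_i$ is bounded by a constant times $mr_m$, then so is $a_j$ for each neighbour $E_j$. The special fibre is connected, so all the $a_i/mr_m$ are bounded.
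\end{proof}

\subsection{Loops of almost minimal weight}
By Lemma~\ref{weights}, we can choose a framed loop $(k',\gamma,\delta_1,\dots,\delta_e)$ whose weight $w$ exceeds the infimum by less than $1$. Derivations extend to algebraic extensions, so we may take $k'$ algebraically closed. Put $y=\rho(\gamma)$.

Let $g$ be a disc through $\gamma$ over $k'$. It is a point of $X$ over the principal ideal domain $B=k'\ps{s,t}[1/t]$. Since $Y$ is projective, $\rho\circ g$ extends to a morphism $h\colon\Spec B\to Y$, and $h$ avoids $\Delta$. The derivations $\delta_i$ and $\partial_s$ of $B$ give sections $\delta_ih$ and $\partial_sh$ of $h^*T_Y$.

\begin{Lemma}\label{ode}
We have $\partial_sh=\sum_ia_i\,\delta_ih$ with $a_i\in k'\ps{s,t}$.
\end{Lemma}
\begin{proof}
For $\beta\in B\setminus\{0\}$, let $v(\beta)$ be the $t$-adic order of $\beta|_{s=0}$, and let $v'(\beta)$ be its $t$-adic order in $k'\ls s\ls t$. Then $v'(\beta)\le v(\beta)$, with equality only if $\beta$ is a unit.

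Trivialize $h^*\mathcal L$ and $h^*\mathcal H$. Then $\delta_1h\wedge\dots\wedge\delta_eh$ and $h^*\sigma_m$ become elements $J$ and $\beta_m$ of $B$. In the formula for the weight, the order of the generator of $h^*\mathcal L$ cancels, and that of $h^*\mathcal H$ disappears in the limit. Hence
\[w=v(J)+\liminf_m\frac{v(\beta_m)}{mr_m}.\]
The generic fibre of $g$, framed by the same $\delta_i$, has a weight $w'$ given by this formula with $v'$ in place of $v$. Therefore $w'\le w-(v(J)-v'(J))$. By the choice of $w$, the integer $v(J)-v'(J)$ is zero. So $J$ is a unit, and $\partial_sh=\sum_ia_i\delta_ih$ with $a_i\in B$.

If we replace $\delta_i$ by $\partial_s$ in the framing of the generic fibre, the weight becomes $w'+v'(a_i)$. Since $w'\le w$, the choice of $w$ forces $v'(a_i)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Since $d\rho(\delta_1\gamma)=\delta_1y\ne0$, there is a rational function $\varphi$ on $Y$, regular at $y$, such that $d(\varphi\circ\rho)\ne0$ at $\gamma$. Choose $N$ with $\varphi(y)\in t^{-N}k'\ps t$. Let $\Xi$ be the formal function at $\gamma$, over $k'$, given by the coefficient of $t^{-N-1}$ in $\varphi\circ\rho$. It is non-zero on some tangent vector.

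For a disc $g$ as above, expand $\varphi(h)=\sum_j\Phi_js^j$ in $K'\ps s$. By Lemma~\ref{ode},
\[\partial_s\varphi(h)=\sum_ia_i\,\delta_i\varphi(h).\]
The $\delta_i$ preserve $t^{-N}k'\ps t$, the $a_i$ are integral, and $\operatorname{char}k=0$. Induction on $j$ therefore gives $\Phi_j\in t^{-N}k'\ps t$ for all $j$. So $\Xi$ vanishes on every disc. By Lemma~\ref{discs}, $LX\otimes_kk'$ is not reduced, and by (L4) neither is $LX$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{necessary}]
We have $X(K)\ne\emptyset$ by Corollary~\ref{retract}. Proposition~\ref{obstruction} with $(Y,\Delta)=(\bar X,D)$ shows that $K_{\bar X}+D$ is not pseudo-effective.

Let $\bar X\dashrightarrow Y$ be the maximal rationally connected fibration, with $Y$ smooth and projective over $K$ \cite[IV.5]{Ko}. The base $Y$ is not uniruled \cite{GHS}, so $K_Y$ is pseudo-effective \cite{BDPP}. Proposition~\ref{obstruction} with $\Delta=0$ shows that $Y$ is a point.
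\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (b). Then $D_{\bar K}$ has a very free curve $g$, and $D\cdot g>0$. Theorem~\ref{sufficient} shows that $LX$ is reduced, and Proposition~\ref{near} gives (c). A smooth projective rationally connected variety over $k\ls t$ has a rational point, by \cite{GHS} and \cite[Th\'eor\`eme~7.5]{CT}. So $D(K)\ne\emptyset$. By the implicit function theorem $\bar X(K)$ is Zariski dense, and (a) follows.

The implication (a)$\Rightarrow$(d) is Theorem~\ref{necessary}. A very free line $f$ is a very free curve in $\bar X$, and $(K_{\bar X}+D)\cdot f<0$. This gives (c)$\Rightarrow$(d).

Finally assume (d), and work over $\bar K$. Since $D$ is ample, it is $\mathbb Q$-linearly equivalent to a klt boundary. By \cite[Corollary~1.3.3]{BCHM}, some $(K_{\bar X}+D)$-minimal model program ends with a Mori fibre space $X'\to Z$. The divisor $D$ is big, so it is not contracted and its image $D'$ dominates $Z$. The pair $(X',D')$ is plt.

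Let $(F,D'_F)$ be a general fibre. It is plt, and $-(K_F+D'_F)$ is ample. By the connectedness theorem and adjunction \cite[\S5.4]{KoM}, $D'_F$ is connected, normal and of klt log Fano type. Hence it is rationally connected \cite{Zh}. The base $Z$ is rationally connected because $\bar X$ is. A fibration with rationally connected base and general fibre has rationally connected total space \cite{GHS}. Thus $D'$ is rationally connected, and so is $D$.
\end{proof}

\end{document}
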